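\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ww}{w}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\bfn}{\mathbf n}
\newcommand{\N}{\mathrm N}
\newcommand{\nkd}{[\bfn,k,d]_{q^m/q}}
\newcommand{\st}{\,:\,}

\title[The geometric characterization of sum-rank metric codes]{A short proof of the geometric characterization of sum-rank metric codes}
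\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neri, Santonastaso and Zullo showed that nondegenerate $\Fm$-linear sum-rank metric codes correspond to tuples of $\Fq$-subspaces of $\Fm^k$, with supports of codewords dual to hyperplane sections. We give a short proof of the full statement that uses only elementary linear algebra. The duality, the weight formula and the criterion for nondegeneracy are all read from one identity, with no change of basis. We then reprove their results on doubly-extended linearized Reed--Solomon codes by counting the roots of one polynomial. This needs no case distinction and no earlier result on linearized Reed--Solomon codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sum-rank weight of a vector divided into blocks is the sum of the ranks of its blocks. Its two extreme cases have familiar geometric models. Linear codes in the Hamming metric are described by projective systems \cite{TV}, and linear codes in the rank metric by $q$-systems \cite{Sheekey,Ran}; see also \cite{ABNR}.

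Neri, Santonastaso and Zullo \cite{NSZ} found the model for arbitrary block lengths. Their main result has two parts. The first, \cite[Theorem 3.1]{NSZ}, identifies the dual of the support of a codeword with a hyperplane section of a tuple of $\Fq$-subspaces, called a system. The second, \cite[Theorem 3.7]{NSZ}, is a bijection between nondegenerate codes and systems, both taken up to equivalence. This characterization underlies later work on minimal codes \cite{BZ}, one-weight codes \cite{MZ} and the length of maximum sum-rank distance (MSRD) codes \cite{AZ}.

The original proof of the first part chooses a basis of each subspace adapted to the hyperplane, and a basis of $\Fm$ adapted to the codeword. It computes both sides in these bases and then transports them back. Three preliminary results are needed: independence of supports from the field basis, their behavior under isometries, and a characterization of nondegeneracy \cite[Propositions 2.9, 2.12 and 2.13]{NSZ}. The recent treatment of the rank metric over arbitrary fields in \cite{NZ} refers back to this same proof. The second part depends on the classification of sum-rank isometries \cite{MPHam,ALNW}, which \cite{ALNW} reduces to Berger's theorem for the rank metric \cite{Berger}.

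\bigskip

\noindent\textbf{Our contribution.} We prove both parts, as Theorems \ref{th:duality} and \ref{th:bijection}, without using any of these results. For a matrix $G$ over $\Fm$, a message $v$ and a vector $\lambda$ over $\Fq$, we have
\[
v\cdot(\lambda G^\top)=(vG)\cdot\lambda .
\]
View both sides as functions of $\lambda$. Their kernels give the duality, their images give the weight formula, and letting $v$ vary gives the criterion for nondegeneracy. The adapted bases, the transport step and the three preliminary propositions are therefore unnecessary. For the bijection, we show that equivalence of codes and equivalence of systems are the same matrix equation. The description of isometries that this requires is proved directly in Lemma \ref{lem:iso}, with no separate treatment of the rank metric.

We also simplify the first application in \cite{NSZ}: doubly-extended linearized Reed--Solomon codes are MSRD, and the longest two-dimensional ones are one-weight. The MSRD property is obtained there in four cases from the theorem of Mart\'inez-Pe\~nas on linearized Reed--Solomon codes \cite{MPLRS}; it was later generalized in \cite{MPext}. In Theorem \ref{th:MSRD}, one root count replaces both that theorem and the four cases.

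The theorems are those of \cite{NSZ}, and our contribution is the shorter route to them. Its ingredients have the following sources. The description \eqref{eq:kernel} of a support by a kernel appears in the work of Jurrius and Pellikaan \cite{JP}. For one block, the weight formula is in \cite{Ran} and \cite[Lemma 3.7]{ABNR}. Testing an isometry on vectors of weight one is the method of \cite{Berger,MPHam,ALNW}, and Lemma \ref{lem:iso} condenses those arguments. The sources for the root count are given in Remark \ref{rem:roots}.

\bigskip

\noindent\textbf{Outline.} Section \ref{sec:codes} gives the definitions and determines the isometries. Section \ref{sec:geometry} completes the proof of the characterization. Section \ref{sec:LRS} treats the application, and Section \ref{sec:end} closes with a question.

\bigskip

\noindent\textbf{Notation.} Let $q$ be a prime power and let $m,t$ be positive integers. We fix a tuple $\bfn=(n_1,\ldots,n_t)$ of positive integers with sum $N$, and write $[t]=\{1,\ldots,t\}$ and $\Fm^{\bfn}=\bigoplus_i\Fm^{n_i}$. Vectors are rows, and $x\cdot y=xy^\top$. For $v\in\Fm^k$, the space $v^\perp$ is taken in $\Fm^k$. For a subspace $W\subseteq\Fq^n$, the space $W^\perp$ is taken in $\Fq^n$. Sums, duals and preimages of tuples of subspaces are taken componentwise.

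\section{Codes, supports and isometries}\label{sec:codes}

\subsection{Codes and their supports}

For $x\in\Fm^n$, let $\rk_q(x)$ be the dimension of the $\Fq$-span of its entries. The \textbf{sum-rank weight} of $x=(x_1,\ldots,x_t)\in\Fm^{\bfn}$ is $\ww(x)=\sum_i\rk_q(x_i)$.

\begin{definition}
An \textbf{$\nkd$ code} is an $\Fm$-subspace $\cC\subseteq\Fm^{\bfn}$ of dimension $k\ge1$ whose least nonzero weight is $d$. A \textbf{generator matrix} of $\cC$ is a matrix $G=(G_1\mid\ldots\mid G_t)$, with $G_i\in\Fm^{k\times n_i}$, whose rows form a basis of $\cC$.
\end{definition}

Choose an $\Fq$-basis $\gamma_1,\ldots,\gamma_m$ of $\Fm$. Each $x\in\Fm^n$ has a unique expression $x=\sum_j\gamma_jx^{(j)}$ with $x^{(j)}\in\Fq^n$. The $x^{(j)}$ are the columns of the usual $n\times m$ matrix expansion of $x$.

\begin{definition}
The \textbf{support} of $x\in\Fm^n$ is $\supp(x)=\langle x^{(1)},\ldots,x^{(m)}\rangle_{\Fq}$. The \textbf{sum-rank support} of $x\in\Fm^{\bfn}$ is $\supp_{\bfn}(x)=(\supp(x_1),\ldots,\supp(x_t))$. A code $\cC$ is \textbf{nondegenerate} if $\sum_{c\in\cC}\supp_{\bfn}(c)=(\Fq^{n_1},\ldots,\Fq^{n_t})$.
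\end{definition}

For $\lambda\in\Fq^n$, the coordinates of $x\cdot\lambda$ in the chosen basis are the $x^{(j)}\cdot\lambda$. Therefore
\begin{equation}\label{eq:kernel}
\supp(x)^\perp=\{\lambda\in\Fq^n\st x\cdot\lambda=0\}.
\end{equation}
In particular, the support does not depend on the basis.

\subsection{Isometries}

An \textbf{isometry} is an $\Fm$-linear map $\Fm^{\bfn}\to\Fm^{\bfn}$ that preserves $\ww$. It is bijective, since only the zero vector has weight zero. Two codes are \textbf{equivalent} if an isometry maps one onto the other.

\begin{lemma}[see \cite{Berger,MPHam,ALNW}]\label{lem:iso}
The isometries are exactly the maps
\[
(x_1,\ldots,x_t)\longmapsto(a_1x_{\pi(1)}A_1,\ldots,a_tx_{\pi(t)}A_t),
\]
where $a_i\in\Fm^*$, $A_i\in\GL(n_i,q)$, and $\pi$ is a permutation of $[t]$ with $n_{\pi(i)}=n_i$ for all $i$.
\end{lemma}

\begin{proof}
These maps are isometries, because $A_i$ preserves the $\Fq$-span of the entries of a block and $a_i$ rescales it.

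Conversely, let $f$ be an isometry. Let $E_i$ be the copy of $\Fq^{n_i}$ in the $i$-th block, so that the vectors of weight one are the nonzero elements of the sets $aE_i$ with $a\in\Fm^*$. Fix a standard basis vector $e\in E_i$ and write $f(e)=a\lambda$ with $\lambda\in E_j$. For any other standard basis vector $e'\in E_i$, write $f(e')=b\mu$ with $\mu\in E_l$. Then $a\lambda+b\mu=f(e+e')$ has weight one, so $l=j$. As $f$ is injective, $\lambda$ and $\mu$ are linearly independent. The pairs of entries $(\lambda_r,\mu_r)$ thus span $\Fq^2$, and the entries of $a\lambda+b\mu$ span $\langle a,b\rangle_{\Fq}$. Weight one now forces $b\in a\Fq$. Hence $f(E_i)\subseteq aE_j$.

Put $\tau(i)=j$. Since $f$ is onto, so is $\tau$, which is therefore a permutation. Injectivity gives $n_i\le n_{\tau(i)}$, and summing over $i$ gives equality. So $f$ maps block $i$ to block $\tau(i)$ by a scalar multiple of an invertible matrix over $\Fq$. Take $\pi=\tau^{-1}$.
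\end{proof}

\section{Geometry of codes in the sum-rank metric}\label{sec:geometry}

For $G=(G_1\mid\ldots\mid G_t)\in\Fm^{k\times N}$, let $\cU_i\subseteq\Fm^k$ be the $\Fq$-span of the columns of $G_i$. Consider the surjective $\Fq$-linear maps
\[
\psi_{G_i}:\Fq^{n_i}\longrightarrow\cU_i,\qquad\lambda\longmapsto\lambda G_i^\top,
\]
and put $\psi_G=(\psi_{G_1},\ldots,\psi_{G_t})$. The following statement contains \cite[Theorem 3.1]{NSZ}.

\begin{theorem}\label{th:duality}
Let $G$ be a generator matrix of an $\nkd$ code $\cC$.
\begin{enumerate}
\item For all $v\in\Fm^k$ and $i\in[t]$,
\[
\psi_{G_i}^{-1}(\cU_i\cap v^\perp)=\supp(vG_i)^\perp .
\]
That is, $\supp_{\bfn}(vG)^\perp=\psi_G^{-1}(\cU_1\cap v^\perp,\ldots,\cU_t\cap v^\perp)$.
\item The code $\cC$ is nondegenerate if and only if $\dim_{\Fq}\cU_i=n_i$ for all $i$.
\item If $\cC$ is nondegenerate, then for all $v\in\Fm^k$,
\begin{equation}\label{eq:weight}
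\ww(vG)=N-\sum_{i=1}^t\dim_{\Fq}(\cU_i\cap v^\perp).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $v\cdot\psi_{G_i}(\lambda)=(vG_i)\cdot\lambda$. The left side vanishes exactly when $\psi_{G_i}(\lambda)\in v^\perp$. By \eqref{eq:kernel}, the right side vanishes exactly when $\lambda\in\supp(vG_i)^\perp$.

(2) Intersecting (1) over all $v$ gives $\ker\psi_{G_i}=\bigl(\sum_v\supp(vG_i)\bigr)^\perp$. Thus $\cC$ is nondegenerate if and only if every $\psi_{G_i}$ is injective.

(3) The map $u\mapsto v\cdot u$ on $\cU_i$ has kernel $\cU_i\cap v^\perp$, and its image is the $\Fq$-span of the entries of $vG_i$. By (2), this gives $\rk_q(vG_i)=n_i-\dim_{\Fq}(\cU_i\cap v^\perp)$. Sum over $i$.
\end{proof}

To state the second part of the characterization we need its geometric objects.

\begin{definition}[see \cite{NSZ}]
An \textbf{$\nkd$ system} is a tuple $\cU=(\cU_1,\ldots,\cU_t)$ of $\Fq$-subspaces of $\Fm^k$ that together span $\Fm^k$ over $\Fm$, with $\dim_{\Fq}\cU_i=n_i$ and
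\[
d=N-\max_H\sum_{i=1}^t\dim_{\Fq}(\cU_i\cap H),
\]
where $H$ runs over the $\Fm$-hyperplanes of $\Fm^k$. Two systems $\cU,\cU'$ are \textbf{equivalent} if there are $\varphi\in\GL(k,q^m)$, scalars $a_i\in\Fm^*$ and a permutation $\pi$ of $[t]$ with $\varphi(\cU_i)=a_i\cU'_{\pi(i)}$ for all $i$.
\end{definition}

Write $\cC_G$ for the row space of $G$ and $\cU_G$ for the tuple $(\cU_1,\ldots,\cU_t)$ of its column spans. Call $G$ \textbf{admissible} if it has rank $k$ and the columns of each $G_i$ are $\Fq$-linearly independent.

\begin{theorem}[see {\cite[Theorem 3.7]{NSZ}}]\label{th:bijection}
The rules $\Psi([\cC_G])=[\cU_G]$ and $\Phi([\cU_G])=[\cC_G]$, for admissible $G$, define mutually inverse bijections between the equivalence classes of nondegenerate $\nkd$ codes and those of $\nkd$ systems.
\end{theorem}

\begin{proof}
By Theorem \ref{th:duality}(2), the admissible matrices are exactly the generator matrices of nondegenerate codes. By definition, they are also exactly the matrices obtained by listing an $\Fq$-basis of each member of a system. The hyperplanes are the spaces $v^\perp$ with $v\ne0$, so \eqref{eq:weight} shows that $\cC_G$ and $\cU_G$ have the same parameter $d$.

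It remains to show, for admissible $G$ and $G'$, that $\cC_G$ and $\cC_{G'}$ are equivalent if and only if $\cU_G$ and $\cU_{G'}$ are. Both conditions say that
\begin{equation}\label{eq:matrix}
PG_i=a_iG'_{\pi(i)}A_i\qquad\text{for all }i\in[t],
\end{equation}
for some $P\in\GL(k,q^m)$ and some $a_i,A_i,\pi$ as in Lemma \ref{lem:iso}.

For codes, the right sides of \eqref{eq:matrix} are the blocks of a generator matrix of the image of $\cC_{G'}$ under an arbitrary isometry. This image is $\cC_G$ exactly when that matrix has the form $PG$.

For systems, write $\varphi(u)=uP^\top$. The columns of $PG_i$ and of $a_iG'_{\pi(i)}$ are $\Fq$-bases of $\varphi(\cU_i)$ and of $a_i\cU'_{\pi(i)}$. These spaces coincide exactly when $n_i=n_{\pi(i)}$ and the two bases differ by some $A_i\in\GL(n_i,q)$.
\end{proof}

\begin{remark}
Finiteness of the fields has not been used, so both proofs apply to any field extension of finite degree. Also, intersecting Theorem \ref{th:duality}(1) over the vectors $v$ of a subspace gives the duality for subcodes, as in \cite{NZ} for $t=1$.
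\end{remark}

\section{Doubly-extended linearized Reed--Solomon codes}\label{sec:LRS}

Let $\sigma$ be any generator of $\Gal(\Fm/\Fq)$. Then $\sigma(y)=y^Q$, where $Q=q^s$ with $s\ge1$ and $\gcd(s,m)=1$. Put $\N_j(a)=\prod_{r=0}^{j-1}\sigma^r(a)$, so that $\N_m$ is the norm onto $\Fq$. For a coefficient vector $f=(f_0,\ldots,f_{k-1})\in\Fm^k$ and $a\in\Fm^*$, define an $\Fq$-linear map on $\Fm$ by
\[
f(y)_a=\sum_{j=0}^{k-1}f_j\,\sigma^j(y)\,\N_j(a).
\]
Fix $a_1,\ldots,a_t\in\Fm^*$ with distinct norms, an $\Fq$-subspace $\cS\subseteq\Fm$ with basis $\beta_1,\ldots,\beta_n$, and $\gamma,\delta\in\Fm^*$. In this section there are $t+2$ blocks, of lengths $n,\ldots,n,1,1$, and $N=tn+2$.

\begin{definition}[see \cite{NSZ}]
For $2\le k\le N$, let $\cC_{k,a,\beta}^{\gamma,\delta}$ consist of the vectors
\[
c_f=\bigl(f(\beta_1)_{a_1},\ldots,f(\beta_n)_{a_1}\mid\cdots\mid f(\beta_1)_{a_t},\ldots,f(\beta_n)_{a_t}\mid\gamma f_0\mid\delta f_{k-1}\bigr),\qquad f\in\Fm^k.
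\]
For $t=q-1$ this is the \textbf{doubly-extended linearized Reed--Solomon code}.
\end{definition}

The condition $a_i\ne0$ is tacit in \cite[Theorem 4.6]{NSZ}, where evaluation at $0$ supplies the block $\gamma f_0$. The next lemma controls the first $t$ blocks simultaneously.

\begin{lemma}\label{lem:roots}
Let $f\ne0$, and let $\ell$ and $h$ be the least and the greatest index $j$ with $f_j\ne0$. Let $K_i$ be the kernel of $y\mapsto f(y)_{a_i}$ on $\Fm$. Then
\[
\sum_{i=1}^t\dim_{\Fq}K_i\le h-\ell .
\]
\end{lemma}

\begin{proof}
In an algebraic closure of $\Fm$, choose $z_i$ with $z_i^{Q-1}=a_i$. By induction, $z_i^{Q^j}=\N_j(a_i)z_i$. Hence the polynomial $F(X)=\sum_jf_jX^{Q^j}$ satisfies
\[
F(z_iy)=z_i\,f(y)_{a_i}\qquad\text{for all }y\in\Fm .
\]
The roots of $F$ form an $\F_Q$-space $R$, which therefore contains each $z_iK_i$. Since $F$ is a polynomial of degree $Q^{h-\ell}$ in $X^{Q^\ell}$, and $w\mapsto w^{Q^\ell}$ is injective, we have $\dim_{\F_Q}R\le h-\ell$.

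The $\F_Q$-linear map $w\mapsto w^{Q^m}$ acts on $z_i\langle K_i\rangle_{\F_Q}$ as the scalar $\N_m(a_i)\in\Fq$. These scalars are distinct, so the sum of these subspaces of $R$ is direct. Finally, $\dim_{\F_Q}\langle K_i\rangle_{\F_Q}=\dim_{\Fq}K_i$. Indeed, any $\Fq$-basis of $\Fm$ spans the compositum of $\Fm$ and $\F_Q$ over $\F_Q$. As $\gcd(s,m)=1$, this compositum is $\F_{Q^m}$, so the basis remains independent over $\F_Q$.
\end{proof}

\begin{remark}\label{rem:roots}
The bound by the degree $h$ belongs to the theory of Lam and Leroy \cite{LL}, and is the basis of \cite{MPLRS}. The substitution $z^{Q-1}=a$ comes from Ore's theory of linearized polynomials \cite{Ore}. Eigenspaces of the Frobenius map, or of a matrix representing it, are used to count roots of projective polynomials in \cite{GGZ,MS}.
\end{remark}

Every $k$-dimensional code has a nonzero word vanishing in its first $k-1$ coordinates, so $d\le N-k+1$. The code is called \textbf{MSRD} when equality holds.

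\begin{theorem}[see {\cite[Theorem 4.6]{NSZ}}]\label{th:MSRD}
The code $\cC_{k,a,\beta}^{\gamma,\delta}$ is a nondegenerate MSRD code of dimension $k$. Its class corresponds to that of $(\cU_1,\ldots,\cU_t,\cU_0,\cU_\infty)$, where
\[
\cU_i=\{(y,\sigma(y)\N_1(a_i),\ldots,\sigma^{k-1}(y)\N_{k-1}(a_i))\st y\in\cS\}\qquad(i\in[t]),
\]
$\cU_0=\langle(\gamma,0,\ldots,0)\rangle_{\Fq}$ and $\cU_\infty=\langle(0,\ldots,0,\delta)\rangle_{\Fq}$.
\end{theorem}

\begin{proof}
Let $f\ne0$, with $\ell,h,K_i$ as in Lemma \ref{lem:roots}. For $i\in[t]$, the $i$-th block of $c_f$ has rank at least $n-\dim_{\Fq}K_i$. The block $\gamma f_0$ vanishes only if $\ell\ge1$, and the block $\delta f_{k-1}$ only if $k-1-h\ge1$. Therefore
\[
N-\ww(c_f)\le(h-\ell)+\ell+(k-1-h)=k-1 .
\]
In particular $c_f\ne0$, so the code has dimension $k$ and is MSRD. The displayed subspaces are the column spans of the blocks of the matrix of $f\mapsto c_f$. Their dimensions are $n,\ldots,n,1,1$, so the code is nondegenerate by Theorem \ref{th:duality}(2).
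\end{proof}

The one-weight property now follows by counting, with no need to solve the norm equations of \cite[Lemma 4.7]{NSZ}.

\begin{corollary}[see {\cite[Theorem 4.9]{NSZ}}]
If $k=2$, $n=m$ and $t=q-1$, then every nonzero word of $\cC_{2,a,\beta}^{\gamma,\delta}$ has weight $N-1$.
\end{corollary}

\begin{proof}
The $q^m+1$ hyperplanes of $\Fm^2$ partition its nonzero vectors. By Theorem \ref{th:MSRD} and \eqref{eq:weight}, each hyperplane $H$ satisfies $\sum_i\dim_{\Fq}(\cU_i\cap H)\le1$, the sum being over all $t+2$ members of the system. So $H$ contains at most $q-1$ of their nonzero vectors, counted with multiplicity. The total number of these vectors is
\[
(q-1)(q^m-1)+2(q-1)=(q-1)(q^m+1).
\]
Hence the sum equals $1$ for every $H$, and \eqref{eq:weight} gives the claim.
\end{proof}

\section{Conclusions and open problems}\label{sec:end}

When the dual of a support is written as a kernel, the duality between supports and hyperplane sections becomes an instance of the associativity of matrix multiplication. Nondegeneracy and weights are read from the same identity, and the correspondence between equivalence classes reduces to \eqref{eq:matrix}. For doubly-extended linearized Reed--Solomon codes, the kernels of all the evaluation maps embed independently in the root space of one polynomial. Our proof of this independence uses that different blocks have different norms, which leads to the following question.

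\begin{open}
Can a similarly short root count establish the MSRD property of the more general doubly and triply extended codes of \cite{MPext}?
\end{open}

\end{document}
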